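\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Polynomial solutions to the open WDVV equations in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
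We classify the generically semisimple polynomial solutions, with positive weights, to the coupled closed and open WDVV equations in any number of open variables. This is the open counterpart of Hertling's theorem on polynomial Frobenius manifolds. Apart from decoupled factors, all solutions are built by products and fibre products from the rank-one solutions of types $A$, $B$ and $I_2$, one series of higher-rank extensions of $A_1$, and two exceptional solutions of rank two. Without assuming semisimplicity, we show that every auxiliary polynomial extension of a Coxeter Frobenius manifold with fibre weights in $(0,1)$ has one of these as a quotient. Types $D$, $E$, $F$ and $H$ therefore admit no such extension in any rank. The same method excludes the Dubrovin--Zhang Frobenius manifolds and, under a condition on the central fibre, all non-simple quasi-homogeneous singularities.
\end{abstract}

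\maketitle
\tableofcontents

\section{Introduction}

The orbit space of a finite irreducible Coxeter group $W$ carries a Frobenius manifold $M_W$, whose prepotential is a polynomial solution to the WDVV equations \cite{Dub96,Dub98}. B.~Dubrovin conjectured, and C.~Hertling proved \cite{Her}, that these manifolds and their products account for all generically semisimple polynomial solutions with positive weights.

The \emph{open WDVV equations} arose in open Gromov--Witten theory \cite{HS}. A.~Alcolado \cite{Alc} interpreted them as the associativity equations of a flat F-manifold \cite{Man} that fibres over a Frobenius manifold. The dimension $r$ of the fibre is the \emph{rank} of the extension, and it is the number of open variables. Rank-one solutions are now available on Hurwitz spaces \cite{Alm,BR,PS} and, locally, from periods \cite{AL26}. Polynomial ones are rare. A.~Basalaev and A.~Buryak \cite{BB} showed that, with the homogeneity prescribed by open Gromov--Witten theory, they exist only for $A_\ell$, $B_\ell$ and $I_2(m)$. In type $A$ they describe intersection numbers on moduli spaces of $r$-spin discs \cite{BCT}. The known solutions for $D_\ell$ and $H_3$ have poles \cite{BB,She}.

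A.~Proserpio and I.~A.~B.~Strachan \cite{PS} proposed that polynomiality should be restored by allowing more open variables. They conjectured that every $ADE$ singularity has a polynomial extension of rank two. They also asked for polynomial auxiliary extensions associated with affine cusp polynomials and with the singularities of FJRW theory. Behind these questions lies a general one: what is the open analogue of Hertling's theorem? To our knowledge, no classification was available beyond rank one.

\subsection{Summary of results}
In this work we answer that question in every rank. Firstly, Theorem~\ref{thm:main} classifies the generically semisimple polynomial extensions with positive weights. Once decoupled direct factors are removed, each of them is a product of fibre products of the following, where $h$ is the Coxeter number:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
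\begin{array}{c|c|c|c}
 & \text{base} & \text{rank} & \text{fibre weights}\\ \hline
\mathrm{(I)} & A_1 & 1 & \frac1n,\quad n\geq 2\\
\mathrm{(II)} & A_\ell,\ B_\ell\ (\ell\geq2),\ I_2(m) & 1 & \frac1h\\
\mathrm{(III)} & A_1 & r\geq 2 & \frac{1}{r+1},\frac{2}{r+1},\dots,\frac{r}{r+1}\\
\mathrm{(IV)} & A_1 & 2 & \frac16,\frac12\\
\mathrm{(V)} & A_2 & 2 & \frac16,\frac12
\end{array}
\end{equation}
Row (II) consists of the solutions of \cite{BB}. In each of the other rows, the base and the weights determine the solution up to isomorphism. No assumption on the weights is made other than positivity.

Secondly, we drop semisimplicity. Theorem~\ref{thm:nogo} states that every auxiliary polynomial extension of $M_W$ with fibre weights in $(0,1)$ has a quotient in \eqref{eq:table}. For $D_\ell$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$ there is therefore no such extension, however many open variables are added. The failure of the rank-two conjecture of \cite{PS} in types $D$ and $E$ is a special case.

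Finally, Theorem~\ref{thm:charge} gives a negative answer for the Dubrovin--Zhang manifolds, and for all non-simple quasi-homogeneous singularities if the extension is auxiliary on its central fibre.

The proofs start from the linear system satisfied by the open variables along the flow of the unit of the fibre. This is a system of Okubo type, as in \cite{KMS}. In rank one it underlies Dubrovin's construction of a superpotential by inverting a period \cite[Appendix~I]{Dub96}, which was extended to bi-flat F-manifolds in \cite{AL26}. Here we exploit the fact that the inverse is polynomial. In Section~\ref{sec:core} this reduces the problem to the central fibre and yields a map from that fibre to an affine space $N$ of matrices. Section~\ref{sec:quotient} removes nilpotents. In Section~\ref{sec:cores} we prove that the map is finite, and read off the weights from the coordinate axes. Sections~\ref{sec:main} and~\ref{sec:charge} recover the base from the ramification of the map.

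\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial extensions}
\begin{defn}
A \emph{polynomial flat F-manifold} is a space $\CC^n$, with linear coordinates $z_i$ of positive weights $\omega_i$, together with polynomials $F_i$ of weights $1+\omega_i$, such that the product
\[
\partial_i\circ\partial_j=\sum_k(\partial_i\partial_jF_k)\,\partial_k
\]
is associative and has a constant unit $e$. Its Euler vector field is $E=\sum_i\omega_iz_i\partial_i$.
\end{defn}
Multiplication by a vector $Y$ is the derivative along $Y$ of the Jacobian matrix of $F$. Associativity holds if and only if these derivatives commute at each point.

We shall often use two elementary facts about spaces with positive weights. A weight-preserving polynomial map is an isomorphism if its differential at the origin is invertible. This is the case whenever the map is dominant and the two spaces have the same weights, because its Jacobian then has weight zero.

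\begin{defn}
Let $M$ be a polynomial flat F-manifold with coordinates $t_\alpha$, weights $d_\alpha$ and vector potential $\Fr$. A \emph{polynomial extension of rank $r\geq1$} is a polynomial flat F-manifold $\tM=M\times I$, with $I=\CC^r$, whose vector potential has the form $(\Fr(t),\Omega(t,x))$. The weights $w_a$ of the coordinates $x_a$ on $I$ are the \emph{fibre weights}.
\end{defn}
The associativity conditions on $\Omega$ are the rank-$r$ open WDVV equations. Isomorphisms of extensions are weight-preserving linear changes $x\mapsto Lx+Kt$. We set
\[
\Phi_M=\frac{\partial\Fr}{\partial t},\qquad B=\frac{\partial\Omega}{\partial t},\qquad \Phi=\frac{\partial\Omega}{\partial x},\qquad D=\diag(w_a),\qquad Q=\diag(1-d_\alpha).
\]
Then $I$ is an ideal in every tangent space, and
\begin{equation}\label{eq:block}
Y\circ{}=\begin{pmatrix}Y(\Phi_M)&0\\ Y(B)&Y(\Phi)\end{pmatrix},\qquad
U:=E(\Phi)=\Phi+[D,\Phi],\qquad E(B)=DB+BQ.
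\end{equation}
We also write $U_M=E(\Phi_M)$.

Following \cite{Alc,PS}, an extension is \emph{auxiliary} if, at a generic point, no non-zero element of $I$ annihilates $I$. A finite-dimensional commutative algebra is the direct sum of a unital and a nilpotent algebra. The condition therefore says that $I$ generically has a unit. Generically semisimple extensions are auxiliary.

If a graded subspace $J\subsetneq I$ is invariant under all values of $\Phi$, then $\Omega$ descends to a \emph{quotient} extension $M\times I/J$. If $I$ is a direct sum of two such subspaces, then $\Omega=(\Omega'(t,x'),\Omega''(t,x''))$ and $\tM$ is the \emph{fibre product} of two extensions. Conversely, any fibre product of extensions is an extension. We call $\tM$ \emph{indecomposable} if it is not a fibre product.

We need the following two results.
\begin{thm}[{\cite[Theorem 5.25]{Her}}]\label{thm:her}
A generically semisimple Frobenius manifold with polynomial prepotential and positive weights is a product of manifolds $M_W$.
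\end{thm}
Recall that $M_W$ has charge $d=1-2/h$. It has one coordinate of weight one, and its other weights lie in $(0,1)$.
\begin{thm}[\cite{BB}]\label{thm:BB}
The manifold $M_W$ has a polynomial extension of rank one with fibre weight $1/h$ if and only if $W$ is $A_\ell$, $B_\ell$ or $I_2(m)$.
\end{thm}
All these extensions are listed in \cite{BB}. For $A_\ell$ there is one in which $\partial_x\Omega$ is the miniversal deformation $x^{\ell+1}+a_1x^{\ell-1}+\dots+a_\ell$.

\subsection{Splitting off direct factors}
\begin{lem}\label{lem:split}
Let $\Psi$ be a matrix-valued polynomial on a space with positive weights, whose derivatives commute at each point. Suppose that $E(\Psi)=\Psi+[\mathsf D,\Psi]$, where $\mathsf D$ is diagonal with entries in $(0,1]$. Let $Y$ be a polynomial vector field such that $[E,Y]=-Y$ and $\varepsilon=Y(\Psi)$ is everywhere a projector. Then $\varepsilon$ is constant, and it commutes with $\mathsf D$ and $\Psi$.
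\end{lem}
\begin{proof}
We have $E(\varepsilon)=[\mathsf D,\varepsilon]$. The entries of $\varepsilon$ thus have weights less than one, and so $Y(\varepsilon)=0$. Applying $Y$ to $[E(\Psi),\varepsilon]=0$ gives $[[\mathsf D,\varepsilon],\varepsilon]=0$. Since $[\mathsf D,\varepsilon]$ exchanges the kernel and the image of $\varepsilon$, it vanishes. Hence $E(\varepsilon)=0$ and $\varepsilon$ is constant. It commutes with $d\Psi$, and $\Psi(0)=0$.
\end{proof}

\begin{prop}\label{prop:product}
Let $\tM$ be a generically semisimple polynomial extension of a product $M$ of manifolds $M_W$. Then $\tM$ is a product of flat F-manifolds, each of which is of one of three kinds: a factor $M_W$ of $M$; an extension of such a factor with fibre weights in $(0,1)$; or a \emph{decoupled} factor, by which we mean one that projects to a point.
\end{prop}
\begin{proof}
If a coordinate has weight $\omega$, the $k$-th coefficient of the characteristic polynomial of multiplication by its coordinate field has weight $k(1-\omega)$. For $\omega>1$ that field would be nilpotent everywhere. So all weights are at most one.

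It follows that the constant fields in the directions of weight one form a subalgebra. It has no nilpotents, so it has a basis of orthogonal idempotents $e_i$ with sum $e$. Lemma~\ref{lem:split}, applied to the Jacobian matrix of the vector potential, shows that the projectors $e_i\circ$ are constant. They split $\tM$ into a product, and each factor has exactly one coordinate of weight one. The images of the $e_i$ in $M$ are orthogonal idempotents spanning the directions of weight one. Each is therefore zero or the unit of a factor $M_W$.
\end{proof}

From now on, all fibre weights lie in $(0,1)$. Until Section~\ref{sec:charge}, all weights of the base lie in $(0,1]$. The unit is then $e=\partial_{t_1}$, in suitable coordinates, and $Be=x$.

\section{The central fibre}\label{sec:core}

\subsection{The flow of the unit of the ideal}
\begin{lem}\label{lem:flow}
If $U$ and $U_M$ have no common eigenvalue at a point, then $I$ has a unit there. Along an integral curve of the unit $\xi$ of $I$, with parameter $\tau$, the coordinates $t$ are constant and
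\begin{equation}\label{eq:okubo}
\dot\Phi=\dot U=\id,\qquad U\dot B-\dot BU_M=DB+BQ.
\end{equation}
\end{lem}
\begin{proof}
Evaluate the characteristic polynomial of $U_M$ at $E$. The result lies in $I$ and acts invertibly on $I$, which proves the first claim. The equality $\xi(\Phi)=\id$ is the definition of $\xi$. The last equation is the lower left block of $[E\circ,\xi\circ]=0$.
\end{proof}

\begin{lem}\label{lem:limit}
If $\tM$ is auxiliary, there is a vector $c\in I$ such that $\Phi(0,c)=\id$.
\end{lem}
\begin{proof}
Take an integral curve of $\xi$, so that $\Phi=\Phi_0+\tau$ and $U=U_0+\tau$. Equation \eqref{eq:okubo} is a linear system for $B$ with finitely many singular points. Thus $B$ and $x=Be$ continue analytically to large positive $\tau$, and the identity $\Phi(t,x(\tau))=\Phi_0+\tau$ persists.

Put $\widehat B=\tau^{-D}B\tau^{-Q}$ and $Z=\tau^{1-D}\dot B\tau^{-Q}$. Then
\begin{equation}\label{eq:rescaled}
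\widehat UZ-Z\widehat U_M=D\widehat B+\widehat BQ,\qquad
\tau\frac{d\widehat B}{d\tau}=Z-D\widehat B-\widehat BQ,
\end{equation}
where $\widehat U=\tau^{-1-D}U\tau^D$ and $\widehat U_M=\tau^{Q-1}U_M\tau^{-Q}$. The eigenvalues of $D$ differ by less than one, and so do those of $Q$. Hence $\widehat U=\id+O(\tau^{-\epsilon})$ and $\widehat U_M=O(\tau^{-\epsilon})$ for some $\epsilon>0$. This gives $\tau\,d\widehat B/d\tau=O(\tau^{-\epsilon})\widehat B$, so $\widehat B$ converges as $\tau\to+\infty$.

In particular, $\tau^{-D}x=\widehat Be$ has a limit $c$. Rescale the point $(t,x(\tau))$ by $\tau^{-1}$, according to the weights. It then tends to $(0,c)$, while the value of $\Phi$ at it is $\tau^{-1-D}(\Phi_0+\tau)\tau^D$, which tends to $\id$.
\end{proof}

\begin{defn}
A \emph{core} is a space $X=I$ with weights $w_a\in(0,1)$, together with polynomials $P_a$ of weights $1+w_a$, whose second derivatives define an associative product that has a unit at a generic point. We write $\Phi=\partial P/\partial x$, and we denote by $N\subset\End(I)$ the Zariski closure of $\Phi(X)$.
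\end{defn}
Through $\Omega=tx+P$, a core is the same thing as an auxiliary extension of $M_{A_1}$. We use the same terminology for both. Where there is a unit, $d\Phi$ is injective, so $N$ is irreducible of dimension $r$.

\begin{prop}\label{prop:central}
The central fibre $X=\{0\}\times I$ of an auxiliary extension $\tM$ is a core, and $\Phi(\tM)\subset N$. Consequently, every quotient or decomposition of $X$ extends to $\tM$. The ideal $I$ is generically semisimple on $\tM$ if and only if it is so on $X$.
\end{prop}
\begin{proof}
At $(0,c)$ the vector $E$ lies in $I$ and acts on it as $U=\id$, so $X$ is a core. Wherever $I$ has a unit, $Y(\Phi)=(Y\circ\xi)(\Phi)$ for all $Y$. Hence $d\Phi$ has rank $r$ there, and it is injective on $I$. Near such a point of $X$, the maps $\Phi$ and $\Phi|_X$ therefore have the same image. The identity theorem gives $\Phi(\tM)\subset N$.

For the remaining claims, note that a subspace invariant under $\Phi(X)$ is invariant under $N$. Moreover, at a generic point of either space, the algebra $I$ is isomorphic to the corresponding tangent space of $N$ with the matrix product.
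\end{proof}

\subsection{The space $N$}
We now fix a core. For $s\in N$ we write $U=s+[D,s]$, and we abbreviate $s+\tau\id$ to $s+\tau$. Let $X^\circ\subset X$ and $N^\circ\subset N$ be the open sets where $\det U\neq0$.

\begin{lem}\label{lem:cover}
The variety $N$ is invariant under $s\mapsto s+\tau$, and $\Phi:X^\circ\to N^\circ$ is a finite unramified covering. Near $\tau=\infty$, every lift of a line $s+\tau$ has the form
\begin{equation}\label{eq:infty}
x(\tau)=H(\tau)\,\tau^Dc,\qquad H(\infty)=\id,\qquad \Phi(c)=\id,
\end{equation}
with $H$ holomorphic at infinity.
\end{lem}
\begin{proof}
Since $\xi(\Phi)=\id$, the constant field $\id$ is tangent to $N$. On $X^\circ$ the unit is $\xi=U^{-1}Dx$, and $\Phi$ is an immersion. Its local inverses satisfy $dx=ds\,U^{-1}Dx$. This system is linear and regular on $N^\circ$, so all paths lift. The covering is finite because $\Phi$ is algebraic.

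On a line the system reads $(U+\tau)\dot x=Dx$. It has a non-resonant Fuchsian singularity at infinity, which gives the form of $x(\tau)$. Then $\tau^{-D}x\to c$, and $\Phi(c)=\id$ as in Lemma~\ref{lem:limit}.
\end{proof}

\begin{lem}\label{lem:N}
The variety $N$ is an affine space with positive weights. Each $A_s:=T_sN$ is a commutative unital subalgebra of $\End(I)$ that contains $U$, and $A_{s+\tau}=A_s$. The module $I$ is free of rank one over $A:=A_0$. The core is indecomposable if and only if $A$ is local.
\end{lem}
\begin{proof}
A neighbourhood of $c$ maps onto a smooth branch of $N$ at $\id$. Translating, we obtain a smooth branch at $0$. The linear vector field $s\mapsto s+[D,s]$ has positive weights and is tangent to $N$, hence to this branch. The branch is therefore the graph of a weight-preserving map over its tangent space. That map is polynomial, and its graph is the whole of $N$ by irreducibility.

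For generic $s$, the space $A_s$ consists of the multiplication operators at a point of $X^\circ$. The stated properties of $A_s$ follow by continuity. In particular, $A=A_{\id}$ is the regular representation of the unital algebra $T_cX$.

An idempotent of $A$ extends uniquely to a holomorphic idempotent $\varepsilon(s)\in A_s$ near $0$. By uniqueness, $\varepsilon$ is a homogeneous vector field on $N$ with $[E,\varepsilon]=-\varepsilon$, so it is polynomial. Lemma~\ref{lem:split} shows that it is a constant graded projector commuting with $N$. Conversely, a decomposition of the core gives $N=N'\times N''$ by dimension, and then $A$ is not local.
\end{proof}

Suppose now that the core is indecomposable, and let $\mathfrak m$ be the maximal ideal of $A$. Choose graded coordinates such that $v:=\partial_r$ generates the $A$-module $I$, and the other $\partial_a$ span $\mathfrak mv$. Put
\[
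w=w_r,\qquad q_a=w-w_a.
\]
The map $s\mapsto sv$ has invertible differential at $0$. Its components $s_a$ are thus global coordinates on $N$, of weights $1-q_a$. Applying an element of $A_s$ to $v$ identifies $A_s$ with $I$, for every $s$. Under this identification, $\partial_a$ corresponds to $\phi_a:=\partial s/\partial s_a$, and $\phi_r=\id$.

The Jacobian matrix of $\Phi:X\to N$ in these coordinates is $\rho:=\partial_r\Phi\in A_s$, because $Y(\Phi)v=v\circ Y$. In particular $\rho\xi=v$. At a point $c$ with $\Phi(c)=\id$ we have $\xi=Dc$. So both $\rho$ and $Dc$ correspond to invertible elements of the local algebra $A$, that is,
\begin{equation}\label{eq:c}
c_r\neq0,\qquad \frac{\partial s_r}{\partial x_r}(c)\neq 0.
\end{equation}
The $k$-th coefficient of the characteristic polynomial of $\phi_a$ has weight $kq_a$. Hence:
\begin{equation}\label{eq:nil}
\text{if }a\neq r\text{ and }w_a\geq w,\text{ then }\phi_a\text{ is nilpotent everywhere.}
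\end{equation}

Near a generic point of $N$, let $\varepsilon_j$ be the primitive idempotents of $A_s$, and let $\chi_j$ be the corresponding characters. We also regard $\chi_j$ as a covector on $I$, with $\chi_j(v)=1$. It is unchanged along the lines $s+\tau$. On a local branch of $\Phi^{-1}$, define
\[
\lambda_j=\chi_j(U),\qquad g_j=\chi_j(x).
\]

\begin{lem}\label{lem:char}
On $N$ we have $d\lambda_j=\chi_j$. On $X^\circ$, the function $\dot g_j=\chi_j(\xi)$ has no zeros, and
\begin{equation}\label{eq:Ylambda}
Y(\lambda_j)=\chi_j(Y)/\dot g_j\qquad(Y\in I).
\end{equation}
\end{lem}
\begin{proof}
Let $m_j$ be the rank of $\varepsilon_j$, so that $m_j\lambda_j=\tr(\varepsilon_jU)$, and differentiate along $Y\in A_s$. The derivative of $\varepsilon_j$ is off-diagonal with respect to $\varepsilon_j$, so it does not contribute. The derivative of $U$ is $Y+[D,Y]$, and $\tr(\varepsilon_j[D,Y])=0$ because $Y$ commutes with $\varepsilon_j$. This leaves $m_j\chi_j(Y)$. The other claims follow from $\rho\xi=v$ and the fact that $\rho$ is the Jacobian matrix.
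\end{proof}

\section{Semisimple quotients}\label{sec:quotient}

We keep the notation above. The $d\lambda_j$ are linearly independent, and their common kernel in $A_s$ is the nilradical. Fix a small generic open set in $X^\circ$, and continue the lines through it to infinity along a fixed path. The vector $c$ in \eqref{eq:infty} depends continuously on the starting point and lies in a finite set, so it is constant.

\begin{lem}\label{lem:rigid}
On this open set, $g_j$ and $\chi_j(c)$ are functions of $\lambda_1,\lambda_2,\dots$ alone.
\end{lem}
\begin{proof}
Let $s$ move in a small ball on which all the $\lambda_i$ are constant. The lines $s+\tau$ leave $N^\circ$ at the fixed values $\tau=-\lambda_i$. By Lemma~\ref{lem:cover}, their lifts are all identified with one connected finite covering $\Gamma$ of the punctured $\tau$-plane.

The functions $\dot g_j$ form a holomorphic family of algebraic functions on $\Gamma$, without zeros or poles. Their orders at the punctures are winding numbers, so they do not depend on $s$. Any two members of the family are therefore proportional.

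Write $c^{(\omega)}$ for the component of $c$ of weight $\omega$. By \eqref{eq:infty},
\[
g_j=\sum_\omega\chi_j(c^{(\omega)})\,\tau^\omega+(\text{negative powers of }\tau).
\]
By \eqref{eq:nil} and \eqref{eq:c}, the leading term is $c_r\tau^w$, which is non-zero and independent of $s$. Hence $\dot g_j$ is independent of $s$. So is $g_j$, since its expansion has no constant term. The same then holds for each coefficient $\chi_j(c^{(\omega)})$.
\end{proof}

\begin{lem}\label{lem:linear}
Some non-zero linear form $\psi$ on $X$ is locally a function of the $\lambda_j$ alone.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the ring of polynomials on $X$ that are functions of the $\lambda_j$ on our open set. By Lemma~\ref{lem:rigid}, $\dot g_j=\sum_i\partial g_j/\partial\lambda_i$ is a function of the $\lambda_i$. Formula \eqref{eq:Ylambda} then shows that $\mathcal R$ is preserved by the radial field $\sum_ax_a\partial_a$ and by the constant field $c$. In particular, $\mathcal R$ is graded by the ordinary degree.

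Now $\tr U$ belongs to $\mathcal R$. It vanishes at $0$ and equals $r$ at $c$. One of its components $g\in\mathcal R$, of ordinary degree $k\geq1$, thus satisfies $g(c)\neq0$. Take $\psi=\partial_c^{\,k-1}g$.
\end{proof}

\begin{thm}\label{thm:quotient}
Every core has an indecomposable, generically semisimple quotient.
\end{thm}
\begin{proof}
Factors of a decomposition are quotients. We may therefore assume that the core is indecomposable, and it is enough to find a generically semisimple quotient.

Write $d\psi=\sum_{j\in S}\psi_j\,d\lambda_j$, where the $\psi_j$ are non-zero functions of the $\lambda_i$ with $i\in S$. The $d\lambda_j$ are characters of $\circ$. The Hessian of the polynomial $\psi(P)$ is therefore
\[
G(Y,Z)=\psi(Y\circ Z)=\sum_{j\in S}\psi_j\,d\lambda_j(Y)\,d\lambda_j(Z).
\]
Its kernel $J=\bigcap_{j\in S}\ker d\lambda_j$ is an ideal with quotient $\CC^S$. It is invariant under the flow of $E$, because $E(\lambda_j)=\lambda_j$. It remains to prove that $J$ is a constant subspace.

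Let $\nabla$ be the trivial connection, so that $\nabla G$ is totally symmetric, and let $Y$ be a section of $J$. Differentiating $G(Y,\cdot)=0$ gives $G(\nabla_ZY,T)=-\nabla G(Y,Z,T)$. On the other hand, $\Lie_YG=0$ by the displayed formula. Hence
\[
0=\nabla G(Y,Z,T)+G(\nabla_ZY,T)+G(Z,\nabla_TY)=-\nabla G(Y,Z,T).
\]
So $\nabla_ZY\in J$, and $J$ is constant. It is a graded subspace, invariant under $d\Phi$ on an open set, and therefore invariant under $\Phi$ everywhere.
\end{proof}

\section{Classification of semisimple cores}\label{sec:cores}

In this section $X$ is an indecomposable, generically semisimple core. By \eqref{eq:nil}, $q_a>0$ for all $a\neq r$. Where the eigenvalues $\lambda_1,\dots,\lambda_r$ of $U$ are distinct, they are local coordinates on $N$, with $\partial s/\partial\lambda_j=\varepsilon_j$. This set is invariant under translation by $\tau$. It therefore meets every component of the \emph{discriminant} $\{\det U=0\}$.

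\subsection{Finiteness}
\begin{prop}\label{prop:finite}
The map $\Phi:X\to N$ is finite.
\end{prop}
\begin{proof}
Let $\overline X$ be the normalisation of $N$ in the field $\CC(X)$. Then $\CC[\overline X]\subset\CC[X]$, and $\overline X$ coincides with $X^\circ$ over $N^\circ$. We claim that every constant vector field $Y$ on $X$ is regular on $\overline X$. By normality, it is enough to check this at a generic point of a divisor over the discriminant.

At such a point, exactly one eigenvalue $\lambda_i$ vanishes. Local coordinates are $\zeta$ and the $\lambda_j$ with $j\neq i$, where $\zeta^k=\lambda_i$. If $x$ is holomorphic there, it is a local inverse of $X\to\overline X$, and $Y$ is regular.

Suppose instead that $x$ has a pole of order $n>0$ in $\zeta$. Define functions $V_{jl}$, independent of $\tau$, by $\chi_jD=\sum_lV_{jl}\chi_l$. The equation $U\dot x=Dx$ becomes
\[
\lambda_j\dot g_j=\sum_lV_{jl}\,g_l.
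\]
Differentiation in $\tau$ raises the order of a pole by exactly $k$. For $j\neq i$, the function $\dot g_j$ has a pole of order at most $n$, so $g_j$ has one of order less than $n$. Thus $g_i$ has a pole of order $n$, and $\dot g_i$ has one of order $n+k$.

Let $j\neq i$. If $V_{ji}\not\equiv0$, then $V_{ji}$ does not vanish identically on the divisor, being independent of $\tau$. In this case $\dot g_j$ has a pole.

If $V_{ji}\equiv0$, differentiate $\chi_jU=\lambda_j\chi_j$ with respect to $\lambda_i$:
\[
\frac{\partial\chi_j}{\partial\lambda_i}(U-\lambda_j)=-\chi_j\bigl(\varepsilon_i+[D,\varepsilon_i]\bigr)=-V_{ji}\chi_i=0.
\]
So $\partial\chi_j/\partial\lambda_i$ is a multiple of $\chi_j$, and it vanishes because $\chi_j(v)=1$. Since $\partial x/\partial\lambda_i=\varepsilon_i\xi$, the function $g_j$ is independent of $\lambda_i$.

In both cases $1/\dot g_j$ is regular at a generic point of the divisor. By \eqref{eq:Ylambda},
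\[
Y=\frac{\chi_i(Y)}{k\zeta^{k-1}\dot g_i}\,\frac{\partial}{\partial\zeta}+\sum_{j\neq i}\frac{\chi_j(Y)}{\dot g_j}\,\frac{\partial}{\partial\lambda_j}
\]
is regular too. This proves the claim.

The subalgebra $\CC[\overline X]$ of $\CC[X]$ is thus closed under partial derivatives. Such a subalgebra is generated by the linear forms that it contains. Indeed, if $g$ is an element of degree $m\geq1$, the top-degree part of $g$ is a polynomial in the linear parts of the derivatives of $g$ of order $m-1$, and one concludes by induction on $m$. Since the transcendence degree is $r$, we obtain $\CC[\overline X]=\CC[X]$.
\end{proof}

\begin{lem}\label{lem:axisN}
The matrix $U$ is nilpotent only at the origin of $N$.
\end{lem}
\begin{proof}
If $U$ is nilpotent at $s$, the line $s+\tau$ meets the discriminant only at $\tau=0$. So $H$ in \eqref{eq:infty} is holomorphic on $\mathbb P^1\smallsetminus\{0\}$. By finiteness, all determinations of $x(\tau)$ are bounded near $0$.

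The numbers $e^{2\pi i\omega}$ are distinct for distinct weights $\omega$. Each $\tau^\omega H(\tau)c^{(\omega)}$ is therefore a linear combination of these determinations. As $\omega<1$, the function $H(\tau)c^{(\omega)}$ has a removable singularity at $0$, and it is constant. Thus $x(\tau)=\tau^Dc$ and $s+\tau=\Phi(\tau^Dc)=\tau\id$.
\end{proof}

\begin{lem}\label{lem:axisX}
The matrix $U$ is invertible at the point $x=v$ of $X$.
\end{lem}
\begin{proof}
Let $\beta\in A_s$ be defined by $\beta v=Dx$. Then $\det\beta$ is a polynomial on $X$, generically equal to $\prod_j\lambda_j\dot g_j$. By finiteness, each component of $\{\det U=0\}\subset X$ maps onto a component of the discriminant. At its generic point we have coordinates as in the proof of Proposition~\ref{prop:finite}, and all the $g_j$ are holomorphic. The factors with $j\neq i$ equal $\chi_j(Dx)$ and are holomorphic, while $\lambda_i\dot g_i$ vanishes at $\zeta=0$.

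So $\det\beta$ vanishes wherever $\det U$ does. At $x=v$, however, $\beta=w\id$.
\end{proof}

\subsection{The weights}
\begin{prop}\label{prop:weights}
Up to order, the weights of $X$ are one of the following:
\[
\text{\rm(a)}\ \ \tfrac1n\quad(n\geq2),\qquad
\text{\rm(b)}\ \ \tfrac1{r+1},\dots,\tfrac r{r+1}\quad(r\geq2),\qquad
\text{\rm(c)}\ \ \tfrac16,\tfrac12.
\]
\end{prop}
\begin{proof}
If $r=1$, then $\Phi$ is a non-zero monomial of weight one, which gives (a). Let $r\geq2$, and put $\mathcal Q=\{q_a\}\subset[0,w)$. The value $0$ occurs exactly once among the $q_a$. The entry $U_{ab}$ has weight $1+q_b-q_a$.

\emph{The $x_r$-axis.} On this axis, $U_{ab}$ can be non-zero only if $q_a\equiv q_b+1$ modulo $w$. By Lemma~\ref{lem:axisX}, the multiset of the $q_a$ is invariant under translation by $1$ in $\RR/w\ZZ$. Hence $w=m/n$ in lowest terms, with $m<n$, and the multiset is invariant under translation by $1/n$ modulo $m/n$.

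\emph{The axes of $N$.} Suppose that $q\in\mathcal Q$ satisfies $0<q<\frac12$ and $\mathcal Q\subset[0,1-q)$. On an axis of $N$ of weight $1-q$, the entry $U_{ab}$ can be non-zero only if $q_a\equiv q_b+q$ modulo $1-q$. By Lemma~\ref{lem:axisN}, $U$ has a closed cycle of non-zero entries there. So $\mathcal Q$ contains a finite orbit of the translation by $q$ in $\RR/(1-q)\ZZ$. This orbit has at least two elements, and it is of the form
\begin{equation}\label{eq:orbit}
q_0,\ q_0+\delta,\ \dots,\ q_0+1-q-\delta,\qquad 0\leq q_0<\delta,\qquad q,\,1-q\in\delta\ZZ.
\end{equation}

Now let $q$ be the least positive element of $\mathcal Q$. If $m\geq2$, then $1/n\in\mathcal Q$ and $n\geq3$. If $m=1$, then $q<1/n$. In both cases $q\leq1/n$ and $q<\frac12$, and $\mathcal Q\subset[0,1-1/n)\subset[0,1-q)$. So \eqref{eq:orbit} applies. Minimality forces first $q_0=0$ and then $\delta=q$. Thus $q=1/\nu$ for an integer $\nu\geq n$, and
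\[
0,\ \tfrac1\nu,\ \dots,\ 1-\tfrac2\nu\in\mathcal Q,\qquad 1-\tfrac2\nu<\tfrac mn\leq1-\tfrac1n.
\]
In particular, $\nu<2n$.

If $\nu=n$, the inequalities give $m=n-1$. Since $\mathcal Q$ avoids $(0,1/n)$, translation invariance shows that the $q_a$ are $0,\frac1n,\dots,\frac{m-1}n$, each occurring once. This is (b).

Let $n<\nu<2n$. If $\nu\geq4$, then $2/\nu\in\mathcal Q$. It follows that $2/\nu-1/n\in\mathcal Q\cap(0,q)$, which is impossible. Hence $\nu=3$ and $w=\frac12$. Suppose that $\mathcal Q$ had an element $q'\in(\frac13,\frac12)$. In the corresponding orbit \eqref{eq:orbit}, $\delta$ would divide $1-2q'<\frac13$. Then $q_0$ or $\delta$ would lie in $\mathcal Q\cap(0,\frac13)$, again a contradiction. So $q_a=\frac13$ for all $a\neq r$.

For $a,b,l\neq r$, the coefficient of $\phi_l$ in $\phi_a\phi_b$ now has weight $\frac13$. It vanishes, since the coordinates on $N$ have weights $\frac23$ and $1$. All the products $\phi_a\phi_b$ are therefore scalar. If $r\geq3$, the identity $(\phi_a^2)\phi_b=(\phi_a\phi_b)\phi_a$ with $a\neq b$ gives $\phi_a^2=0$, against semisimplicity. So $r=2$, and we are in case (c).
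\end{proof}

\subsection{The solutions}
\begin{thm}\label{thm:cores}
For each system of weights in Proposition~\ref{prop:weights} there is exactly one indecomposable, generically semisimple core, up to isomorphism. In a basis of eigenvectors of $U$ at a generic point, all the diagonal entries of $D$ are equal to the mean $\overline w$ of the weights.
\end{thm}
\begin{proof}
Case (a) is $P=x^{n+1}$.

\emph{Uniqueness in case} (b). Put $h=r+1$ and $w_a=a/h$. The finite map $\Phi$ has degree $\prod_a(1-q_a)/w_a=h$. The preimage $\Gamma$ of a generic line is a smooth curve. As $c_r\neq0$, the expansion \eqref{eq:infty} has $h$ determinations. So $\Gamma$ is irreducible, with a single place at infinity. Moreover, $\Phi^{-1}(\id)$ is one orbit of $e^{2\pi iD}$, and we can use the same $c$ for all lines.

The polynomial $\partial s_r/\partial x_r$ has weight $1/h$, so it is a multiple of $x_1$. By \eqref{eq:c}, $c_1\neq0$. Hence $y=x_1/c_1$ has a single simple pole, and it identifies $\Gamma$ with $\CC$. Then $\tau=f(y)$ is a monic polynomial of degree $h$, and \eqref{eq:infty} gives
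\begin{equation}\label{eq:param}
x_a=c_a\,\bigl(f(y)^{a/h}\bigr)_+,\qquad a=1,\dots,r,
\end{equation}
where $(\cdot)_+$ denotes the polynomial part at infinity. The case $a=1$ shows that $f$ has no term in $y^{h-1}$. No $x_a$ vanishes identically on $X$, so every $c_a$ is non-zero. We rescale the coordinates to make $c_a=1$.

The pairs $(f,y_0)$ with $f(y_0)=0$ form an affine space with weights $\frac1h,\dots,\frac rh$. Evaluating \eqref{eq:param} at $y_0$ maps this space dominantly, and hence isomorphically, to $X$. The matrix $U$ at the image point satisfies
\[
(U+f)\,\frac{dx}{dy}=f'\,Dx.
\]
This determines $U$, because the polynomials $dx_a/dy$ are linearly independent. Finally, $U$ determines $\Phi$, and $\Phi$ determines $P$.

\emph{Existence in case} (b). Take the rank-one extension of $M=M_{A_r}$ recalled after Theorem~\ref{thm:BB}. Call its fibre coordinate $y$, and put $\lambda=\partial_y\Omega$. On the hypersurface $X=\{\lambda=0\}$, define
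\begin{equation}\label{eq:transpose}
x=B^{\mathsf T},\qquad \Phi=\Phi_M^{\mathsf T}.
\end{equation}
Both $X$ and the functions $x_\alpha$ have weights $\frac1h,\dots,\frac rh$. A vector $Z$ tangent to $X$ satisfies $\partial_y\circ Z=0$. By \eqref{eq:block},
\[
\lambda_y\,Z(B)=-(\partial_yB)\,Z(\Phi_M).
\]
Thus $-\lambda_y\,dx$ is the bilinear form $(Z,Z')\mapsto(Z\circ Z')(\lambda)$ on $TM$. In canonical coordinates $u_i$, this form is diagonal with entries $\partial\lambda/\partial u_i$. These are non-zero and independent of $t_1$, so they do not vanish identically on $X$. Hence $x:X\to\CC^r$ is dominant, and therefore an isomorphism.

The same identity, together with $d\Phi\wedge d\Phi=0$, gives $d\Phi\wedge dx=0$. So $\Phi$ is the Jacobian matrix of a polynomial $P$, and its derivatives commute. The algebras $A_s$ are the tangent algebras of $M_{A_r}$, which are generically semisimple and local at the origin.

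For any semisimple Frobenius manifold, $Q-\frac d2$ is skew-symmetric and the idempotents are orthogonal. In the frame of idempotents we therefore have
\begin{equation}\label{eq:Qii}
Q_{ii}=d/2.
\end{equation}
Here $D=\frac1h+Q^{\mathsf T}$, so $D_{jj}=\frac12=\overline w$.

\emph{Case} (c). Call the coordinates $x$ and $y$, of weights $\frac12$ and $\frac16$. Let $\sigma$ and $\mu$ be the coordinates on $N$ of weights $1$ and $\frac23$. Homogeneity and semisimplicity force
\begin{equation}\label{eq:Phic}
\Phi=\begin{pmatrix}\sigma&\kappa\mu^2\\ \mu&\sigma\end{pmatrix},\qquad\kappa\neq0.
\end{equation}
The derivatives of such a matrix commute. It is a Jacobian matrix if and only if
\begin{equation}\label{eq:closed}
\partial_x\sigma=\partial_y\mu,\qquad\partial_y\sigma=\partial_x(\kappa\mu^2).
\end{equation}
The general solution of the right weights is
\[
\mu=axy+by^4,\qquad\sigma=\tfrac a2x^2+4bxy^3+\tfrac13\kappa ab\,y^6,\qquad b=\tfrac16\kappa a^2.
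\]
The map $\Phi$ is dominant exactly when $a\neq0$. Rescaling $x$ and $y$, we arrange that $a=2$ and $\kappa=\frac32$. Then
\begin{equation}\label{eq:corec}
\mu=2xy+y^4,\qquad\sigma=x^2+4xy^3+y^6.
\end{equation}
This is a core, and $A$ is local. The eigenvectors of $U$ are $(\pm\sqrt{3\mu},1)$. They are exchanged, up to a factor, by $D-\frac13$. Hence $D_{jj}=\frac13=\overline w$.
\end{proof}

\section{Extensions of Coxeter Frobenius manifolds}\label{sec:main}

\subsection{Ramification and the charge}
\begin{lem}\label{lem:exponent}
Let $M$ be a generically semisimple Frobenius manifold of charge $d$. Let $\tM$ be an extension whose central fibre is one of the cores of Theorem~\ref{thm:cores}. Then the map $F=(t,\Phi):\tM\to M\times N$ is finite and ramified. Its ramification index $k\geq2$ along any component of the ramification divisor satisfies
\begin{equation}\label{eq:exponent}
\overline w+\frac d2=\frac1k.
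\end{equation}
\end{lem}
\begin{proof}
The map $F$ is homogeneous, and $F^{-1}(0)=\{0\}$ by Proposition~\ref{prop:finite}. So $F$ is finite. Its Jacobian has weight $r(1-w)>0$, and hence vanishes on a non-empty divisor.

By Lemma~\ref{lem:flow}, each component of this divisor maps onto a component of the hypersurface where $U$ and $U_M$ have a common eigenvalue. No component of that hypersurface is invariant under $s\mapsto s+\tau$. At its generic point, the eigenvalues of $U$ are therefore distinct, and so are the eigenvalues $u_1,\dots,u_\ell$ of $U_M$. Together they are local coordinates on $M\times N$, and exactly one difference $\lambda_j-u_i$ vanishes.

The line $(t,s+\tau)$ through such a point lifts to a smooth curve in a fibre of $\tM$, with parameter $\zeta$ and $\tau=\zeta^k$. On it, $B$ is holomorphic in $\zeta$, and $\dot x=\dot Be$ has a pole of order exactly $k-1$. Write \eqref{eq:okubo} in eigenbases of $U$ and $U_M$. It shows that every entry of $\dot B$ other than $\dot B_{ji}$ is holomorphic in $\zeta$. Thus $\dot B_{ji}\sim C\tau^{1/k-1}$ with $C\neq0$. Differentiating the $(j,i)$ entry of \eqref{eq:okubo} gives
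\[
\frac{d}{d\tau}\bigl(\tau\dot B_{ji}\bigr)=(D_{jj}+Q_{ii})\,\dot B_{ji}+O(1).
\]
Hence $1/k=D_{jj}+Q_{ii}$. We conclude by Theorem~\ref{thm:cores} and \eqref{eq:Qii}.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:main}
The indecomposable, generically semisimple polynomial extensions of the manifolds $M_W$ with fibre weights in $(0,1)$ are, up to isomorphism, the following.
\begin{enumerate}
\item[(I)] $W=A_1$ and $\Omega=tx+x^{n+1}$, with $n\geq2$.
\item[(II)] $W=A_\ell$ or $B_\ell$ with $\ell\geq2$, or $W=I_2(m)$, and $\Omega$ is an auxiliary rank-one solution of fibre weight $1/h$, as listed in \cite{BB}.
\item[(III)] $W=A_1$ and $\Omega=tx+P$, where $P$ is given by \eqref{eq:transpose} and $r\geq2$.
\item[(IV)] $W=A_1$, and $\Omega$ is obtained by setting $t_2=0$ in \eqref{eq:F4}.
\item[(V)] $W=A_2$, with prepotential $\frac12t_1^2t_2+\frac18t_2^4$, and
\begin{equation}\label{eq:F4}
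\begin{aligned}
\Omega^x&=t_1x+\tfrac13x^3+2x^2y^3+xy^6+\tfrac16y^9+t_2\bigl(3xy^2+\tfrac35y^5\bigr)+\tfrac32t_2^2y,\\
\Omega^y&=t_1y+x^2y+xy^4+\tfrac17y^7+t_2\bigl(x+y^3\bigr).
\end{aligned}
\end{equation}
\end{enumerate}
Moreover, let $\tM$ be any generically semisimple polynomial extension of a polynomial Frobenius manifold $M$, of any rank and with any positive weights. Then $M$ is a product of manifolds $M_W$. The extension $\tM$ is a product of decoupled factors and, for each $M_W$, of a possibly empty fibre product of extensions from this list.
\end{thm}
\begin{proof}
The last statement follows from the first, together with Theorem~\ref{thm:her} and Proposition~\ref{prop:product}.

Let $\tM$ be an extension as in the first statement. By Proposition~\ref{prop:central}, its central fibre is one of the cores of Theorem~\ref{thm:cores}. For $W=A_1$ the core determines the extension, and we obtain (I), (III) and (IV). Suppose that $h\geq3$. Then \eqref{eq:exponent} reads
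\[
\overline w=\tfrac1k+\tfrac1h-\tfrac12\leq\tfrac13.
\]
This excludes case (b).

In case (a) we have $\overline w=1/n$. If $k=2$, then $n=h$, and Theorem~\ref{thm:BB} gives (II). If $k\geq3$, then $(k,h,n)$ is one of
\[
(3,3,6),\quad(3,4,12),\quad(3,5,30),\quad(4,3,12),\quad(5,3,30).
\]
For generic $t$, the polynomial $\partial_x\Phi$ has degree $n-1$ in $x$. By Lemma~\ref{lem:exponent}, all its roots have multiplicity $k-1$. But $k-1$ does not divide $n-1$ in any of the five cases.

In case (c), necessarily $k=2$ and $h=3$, so $W=A_2$. The matrix $\Phi$ has the form \eqref{eq:Phic} with $\kappa=\frac32$, and it restricts to \eqref{eq:corec} at $t=0$. Homogeneity and \eqref{eq:closed} give, for some constant $\epsilon$,
\[
\mu=2xy+y^4+\epsilon t_2,\qquad\sigma=t_1+x^2+4xy^3+y^6+3\epsilon t_2y^2.
\]
These determine $\Omega$, because no polynomial in $t$ alone has weight $\frac32$ or $\frac76$.

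Consider the map that sends $Y$ to the pair consisting of its projection to $TM$ and the matrix $Y(\Phi)$. It is generically injective, with values in an associative algebra. So the product is associative if and only if $(Y\circ Z)(\Phi)=Y(\Phi)Z(\Phi)$ for all $Y$ and $Z$. This is clear when $Z=e$. For $Z,T\in I$ it follows from
\[
(Y\circ Z)(\Phi)\,T=T(\Phi)Y(\Phi)Z=Y(\Phi)T(\Phi)Z=Y(\Phi)Z(\Phi)T.
\]
Only $Y=Z=\partial_{t_2}$ remains, and $\partial_{t_2}\circ\partial_{t_2}=3t_2\,e+3\epsilon^2y\,\partial_x$. With $\phi=\partial\Phi/\partial\mu$ we have
\[
\phi^2=3\mu,\qquad\partial_{t_2}\Phi=\epsilon(3y^2+\phi),\qquad\partial_x\Phi=2x+4y^3+2y\phi.
\]
It follows that $(\partial_{t_2}\Phi)^2-3\epsilon^2y\,\partial_x\Phi=3\epsilon^3t_2$. Associativity is thus equivalent to $\epsilon^3=1$. Multiplying $y$ by a cube root of unity, we reach $\epsilon=1$, which is \eqref{eq:F4}.

Conversely, each extension in the list has an indecomposable, generically semisimple core. It is therefore itself indecomposable and generically semisimple.
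\end{proof}

\begin{oss}
For (II) in type $A_\ell$, for (III) and for (V), the weights of the total space are proportional to the degrees of $B_{\ell+1}$, $C_{r+1}$ and $F_4$ respectively. These are the types of Arnold's simple boundary singularities \cite{Arn}. The corresponding orbit spaces carry one-parameter families of polynomial flat structures, found by A.~Arsie and P.~Lorenzoni \cite{AL17,AL26}. We expect these three total spaces to belong to those families, but we have neither used nor verified this.
\end{oss}

\begin{thm}\label{thm:nogo}
Every auxiliary polynomial extension of $M_W$ with fibre weights in $(0,1)$ has one of the extensions {\rm(I)--(V)} as a quotient. In particular, if $W$ is one of
\[
D_\ell\ (\ell\geq4),\quad E_6,\quad E_7,\quad E_8,\quad F_4,\quad H_3,\quad H_4,
\]
then $M_W$ has no such extension of any rank.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:quotient} and Proposition~\ref{prop:central}, there is an indecomposable, generically semisimple quotient. Now apply Theorem~\ref{thm:main}.
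\end{proof}

\begin{cor}
In types $D_\ell$ and $E_\ell$ there is no polynomial extension of rank $r<\ell$ with fibre weights in $(0,1)$, auxiliary or not.
\end{cor}
\begin{proof}
The critical locus of the miniversal deformation is irreducible. Over the field $\CC(t,x)$, the tangent algebra of $M_W$ is therefore a field extension of degree $\ell$. The annihilator of $I$ in $I$ is a vector space over this extension. Its dimension is a multiple of $\ell$, so it is zero, and Theorem~\ref{thm:nogo} applies.
\end{proof}

\begin{oss}
The rank-two extensions conjectured in \cite{PS} have fibre weights in $(0,1)$. Their unit is a homogeneous vector field lowering weights by one, so it is automatically constant. They therefore do not exist in types $D$ and $E$.
\end{oss}

\begin{oss}
Neither hypothesis of Theorem~\ref{thm:nogo} can be removed. The product $M_W\times M_{A_1}$ is an auxiliary extension with fibre weight one. The potential $\Omega=\Phi_M(t)\,x$, with $w_\alpha=d_\alpha-\epsilon$ for small $\epsilon>0$, defines a non-auxiliary extension of rank $\ell$ for every $W$. The passage to a quotient is also needed: the rank-two extensions of type $A$ in \cite{PS} are auxiliary but not semisimple.
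\end{oss}

\section{Frobenius manifolds of charge at least one}\label{sec:charge}

The results on cores do not involve the base. This allows us to treat bases whose weights are not all positive. In this section, an extension is given by a solution $\Omega$ to the open WDVV equations with $\Omega_a$ of weight $1+w_a$ and with unit $\partial_{t_1}$.

\begin{thm}\label{thm:charge}
Let $M$ be a generically semisimple Frobenius manifold of charge $d\geq1$. There is no extension of $M$, of any rank and with fibre weights in $(0,1)$, in either of the following situations.
\begin{enumerate}
\item[(i)] $M$ is a germ at the origin, $E=\sum_\alpha d_\alpha t_\alpha\partial_\alpha$, the potential $\Omega$ is holomorphic at the origin, and $I$ has a unit at a generic point of the central fibre.
\item[(ii)] $E=t_1\partial_1+\sum_{1<\alpha<\ell}d_\alpha t_\alpha\partial_\alpha+\kappa\,\partial_\ell$, with $0<d_\alpha<1$ and $\kappa>0$. The structure constants of $M$ and the potential $\Omega$ are polynomials in $t_1,\dots,t_{\ell-1},e^{t_\ell}$ and $x$, and the extension is auxiliary.
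\end{enumerate}
\end{thm}
\begin{proof}
In both cases we set $Q=\id-\nabla E$, so that \eqref{eq:block} and Lemma~\ref{lem:flow} hold.

(i) The restriction $\Omega(0,x)$ is a polynomial by homogeneity, and it is a core by assumption. The proof of Proposition~\ref{prop:central} gives $\Phi(\tM)\subset N$. By Theorem~\ref{thm:quotient}, we may pass to a quotient whose core appears in Theorem~\ref{thm:cores}. The germ of $F=(t,\Phi)$ at the origin is finite, because $F^{-1}(0)=\{0\}$. Its Jacobian vanishes at the origin. The rest of the proof of Lemma~\ref{lem:exponent} is local, and it gives $\overline w+d/2\leq\frac12$. This contradicts $\overline w>0$.

(ii) Use $t_1,\dots,t_{\ell-1},e^{t_\ell}$ as coordinates. They have positive weights, and we call the fibre over their common zero the central fibre. We first check that Lemma~\ref{lem:limit} remains true.

In \eqref{eq:rescaled} we now have $\widehat U_M=\mathsf n+O(\tau^{-\epsilon})$, where $\mathsf n$ is a constant matrix supported in position $(\ell,1)$. Therefore
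\[
\tau\frac{d\widehat B}{d\tau}=(D\widehat B+\widehat BQ)\,\mathsf n+O(\tau^{-\epsilon})\widehat B.
\]
The operator $\widehat B\mapsto(D\widehat B+\widehat BQ)\mathsf n$ has square zero, so $\widehat B=O(\tau^\delta)$ for every $\delta>0$. On the other hand, $x(\tau)$ is algebraic, being an isolated solution of $\Phi(t,x)=\Phi_0+\tau$. Its Puiseux expansion then shows that $\tau^{-D}x$ converges.

As before, the central fibre is a core, $\Phi$ takes values in $N$, and we may assume that the core appears in Theorem~\ref{thm:cores}. In our coordinates, $F$ is a finite homogeneous map whose Jacobian has positive weight. This Jacobian is non-zero at $(0,c)$, so $\{e^{t_\ell}=0\}$ is not a component of the ramification divisor. The proof of Lemma~\ref{lem:exponent} thus applies and gives the same contradiction.
\end{proof}

\begin{oss}
Case (ii) covers the Frobenius manifolds of extended affine Weyl groups \cite{DZ}. Case (i) covers the Saito Frobenius manifolds of non-simple quasi-homogeneous isolated singularities with a homogeneous primitive form, since $d<1$ characterises the simple ones \cite{Sai}. For simple singularities, a homogeneous holomorphic $\Omega$ is polynomial, and Theorem~\ref{thm:nogo} applies. Among all quasi-homogeneous isolated singularities, therefore, only those of type $A$ have a holomorphic extension with fibre weights in $(0,1)$ that is auxiliary on its central fibre.
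\end{oss}

\section{Conclusion and outlook}

We have determined the generically semisimple polynomial solutions to the open WDVV equations with positive weights, in every rank. Additional open variables give new indecomposable solutions only over $A_1$ and $A_2$. In particular, they do not restore polynomiality for $D_\ell$ or for the exceptional Weyl groups $E_6$, $E_7$, $E_8$ and $F_4$. Several questions remain.
\begin{enumerate}
\item For auxiliary extensions that are not semisimple, we have only identified a quotient. It remains to describe the nilpotent thickenings of (I)--(V), as well as the non-auxiliary extensions.
\item Relation \eqref{eq:exponent} bounds the mean fibre weight by $(1-d)/2$. This suggests that a higher-rank open theory for types $D$ and $E$ should involve variables of non-positive weight. Relative periods of boundary singularities are a natural source of examples.
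\item Solution (II) in type $A$ has an enumerative meaning \cite{BCT}, and (III) is obtained from it by transposition. It would be interesting to find open intersection numbers generated by (III) and by \eqref{eq:F4}.
\end{enumerate}

\end{document}
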